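\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\FS}{\Psi_{FS}}
\newcommand{\nb}{n_{\rm b}}
\newcommand{\nex}{n_{\rm ex}}

\begin{document}
\title[Momentum distribution of an electron gas]{A short derivation of the momentum distribution of an electron gas in the mean-field regime}
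\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the trial state of Christiansen, Hainzl and Nam for an electron gas on the three-dimensional torus, with an interaction whose Fourier coefficients are nonnegative and square summable. A theorem of Ou Yang expresses its momentum distribution as a bosonization term plus an exchange term, with an error of order $k_F^{-3/2+\delta}$. We give a short, self-contained proof of this theorem, with one numerical prefactor corrected and without the loss $k_F^{\delta}$. The proof approximates a single conjugated fermion operator in norm and needs no bootstrap. Combined with a known bound for lattice points on circles, it improves the error to $k_F^{-2+\delta}$ for the same class of interactions.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Let $k_F\geq 1/2$, let $B_F=\{p\in\Z^3\mid |p|\leq k_F\}$ be the Fermi ball, and put $N=|B_F|$, $B_F^c=\Z^3\setminus B_F$ and $\Z^3_*=\Z^3\setminus\{0\}$. The mean-field Hamiltonian of $N$ spinless fermions on $\T^3=[0,2\pi]^3$ is
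\[
H_N=\sum_{j=1}^N(-\Delta_{x_j})+k_F^{-1}\sum_{i<j}V(x_i-x_j)\quad\text{on }\cH_N=L^2_a(\T^{3N}),
\]
where $V(x)=(2\pi)^{-3}\sum_k\hat V_ke^{ik\cdot x}$. Throughout, we assume
\begin{equation}\label{V}
0\leq\hat V_k=\hat V_{-k},\qquad \hat V_0=0,\qquad \|\hat V\|_{\ell^2}<\infty .
\end{equation}
This includes the Coulomb potential. For $V=0$ the ground state is the Fermi state $\FS$, the Slater determinant of the plane waves with momenta in $B_F$.

For $k\in\Z^3_*$, the particle-hole excitations of momentum $k$ are indexed by the \textit{lune} $L_k=B_F^c\cap(B_F+k)$. For $p\in L_k$ we write
\[
\lambda_{k,p}=\frac{|p|^2-|p-k|^2}{2},\qquad g_k=\frac{k_F^{-1}\hat V_k}{2(2\pi)^3},\qquad Q_k(s)=2g_k\sum_{p\in L_k}\frac{\lambda_{k,p}}{s^2+\lambda_{k,p}^2}.
\]
Distances to the Fermi surface are measured by
\[
m(p)^{-1}=\big||p|^2-\kappa\big|\geq\frac12,\qquad \kappa=\frac12\Big(\inf_{p\in B_F^c}|p|^2+\sup_{q\in B_F}|q|^2\Big),
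\]
so that
\begin{equation}\label{gap}
\lambda_{k,p}=\tfrac12\big(m(p)^{-1}+m(p-k)^{-1}\big)\geq\tfrac12 .
\end{equation}

Christiansen, Hainzl and Nam \cite{CHN23} constructed a trial state whose energy obeys the mean-field analogue of the Gell-Mann--Brueckner formula. A matching lower bound for Coulomb-type potentials is in \cite{CHN24}. The momentum distribution in the random phase approximation was predicted by Daniel and Vosko \cite{DV60}. Benedikter and Lill \cite{BL} derived it for the trial state of \cite{BNPSS20} and compactly supported $\hat V$. The state of \cite{CHN23} was then treated independently by Benedikter, Lill and Naidu \cite{BLN} and by Ou Yang \cite{OY}, the latter under the sole assumption \eqref{V}. Both proofs expand the conjugated occupation number, estimate a long list of normal-ordered remainders one at a time, and close the estimates by a bootstrap. Our aim is a much shorter proof of the main theorem of \cite{OY}.

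\subsection{Trial states}
Let $a_p^*,a_p$ be the creation and annihilation operators of the plane wave with momentum $p$ on the Fock space $\bigoplus_{n\geq0}\cH_n$, and let $b_{k,p}=a^*_{p-k}a_p$ for $p\in L_k$. On $\ell^2(L_k)$, with standard basis $(e_p)$, define $h_ke_p=\lambda_{k,p}e_p$, $v_k=\sqrt{g_k}\sum_pe_p$ and
\[
K_k=-\frac12\log\Big[h_k^{-1/2}\Big(h_k^{1/2}\big(h_k+2|v_k\rangle\langle v_k|\big)h_k^{1/2}\Big)^{1/2}h_k^{-1/2}\Big].
\]
The matrix $K_k$ is real and symmetric, and $\langle e_p,K_ke_q\rangle=\langle e_{-p},K_{-k}e_{-q}\rangle$. The trial state of \cite{CHN23} is
\begin{equation}\label{trial}
\Psi_N=e^{-\cK}\FS,\qquad \cK=\cA-\cA^*,\qquad \cA=\frac12\sum_{k\in\Z^3_*}\sum_{p,q\in L_k}\langle e_p,K_ke_q\rangle\, b_{k,p}b_{-k,-q}.
\end{equation}
We will see that $\cK$ is bounded on each $\cH_n$, so $e^{-\cK}$ is unitary.

\subsection{Main result}
Put $c_p=a_p^*$ for $p\in B_F$ and $c_p=a_p$ for $p\in B_F^c$. The quantities of interest are
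\[
n(\xi)=\|c_\xi\Psi_N\|^2,\qquad n(f)=\sum_{\xi\in\Z^3}f(\xi)n(\xi).
\]
Thus $n(\xi)$ is the probability of a particle at $\xi$ if $\xi\in B_F^c$, and of a hole at $\xi$ if $\xi\in B_F$. Let $\cD_{k,\xi}$ be the list of the four points $\pm\xi$, $k\pm\xi$, counted with multiplicity. We write $C$ for universal constants and $C_V$ for constants depending only on $\|\hat V\|_{\ell^2}$. A further subscript indicates a further dependence.

\begin{thm}\label{thm:main}
Assume \eqref{V}. Write $n(\xi)=\nb(\xi)+\nex(\xi)+\cE(\xi)$, with the bosonization contribution
\begin{equation}\label{nb}
\nb(\xi)=\frac{k_F^{-1}}{32\pi^4}\sum_{k\in\Z^3_*}\sum_{\zeta\in\cD_{k,\xi}}\chi_{L_k}(\zeta)\hat V_k\int_0^\infty\frac{(s^2-\lambda_{k,\zeta}^2)(s^2+\lambda_{k,\zeta}^2)^{-2}}{1+Q_k(s)}\,ds
\end{equation}
and the exchange contribution
\begin{equation}\label{nex}
\nex(\xi)=-\frac{k_F^{-2}}{8(2\pi)^6}\sum_{k\in\Z^3_*}\sum_{\zeta\in\cD_{k,\xi}}\sum_{p\in L_k}\chi_{L_k}(\zeta)\frac{\hat V_k\hat V_{p+\zeta-k}}{(\lambda_{k,p}+\lambda_{k,\zeta})^2}.
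\end{equation}
Let $f\in\ell^\infty(\Z^3)$ have support $A$. Then the series $\nb(f)$, $\nex(f)$ and $\cE(f)$, defined like $n(f)$, converge absolutely, their sum is $n(f)$, and
\begin{align}
|\nb(f)|+|\nex(f)|&\leq C_Vk_F^{-1}\|f\|_{\ell^\infty}\sum_{\xi\in A}m(\xi),\label{main1}\\
|\cE(f)|&\leq C_Vk_F^{-3/2}\|f\|_{\ell^\infty}\sum_{\xi\in A}m(\xi).\label{main2}
\end{align}
Moreover, for every $\delta>0$,
\begin{equation}\label{main3}
|\cE(f)|\leq C_{\delta,V}k_F^{-2+\delta}\|f\|_{\ell^\infty}\sum_{\xi\in A}m(\xi).
\end{equation}
\end{thm}

\begin{remark}
Estimates \eqref{main1} and \eqref{main2} give \cite[Theorem 1.1]{OY}, where the bounds on $\nex$ and $\cE$ carry an extra factor $k_F^\delta$. The assumptions made there that $f$ is even and $N=4\pi k_F^3/3$ are not needed. One constant has to be corrected: the prefactor in \eqref{nb} is printed in \cite{OY} as $1/(8\pi^4)$. With $1/(32\pi^4)$, the term $\nb$ coincides with $n^{\rm RPA}$ of \cite{BLN}, and Appendix \ref{app} shows that the error bound fails with the printed value. The multiplicities in $\cD_{k,\xi}$ matter only at $\xi=0$.
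\end{remark}

\begin{remark}
The error in \cite{BLN} is of order $k_F^{-7/6+\delta}$ for Coulomb-type potentials and $k_F^{-2+\delta}$ for $\hat V\in\ell^1$, with a weight similar to $m$. Estimate \eqref{main3} extends the second rate to all $\hat V\in\ell^2$. It is the only place where we rely on an outside result, a lattice point bound quoted in Section \ref{sec:conclusion}.
\end{remark}

\begin{remark}
The three lemmas of Section \ref{sec:prelim} are known, and we prove them to keep the paper self-contained. Lemma \ref{lem:lattice} is from \cite[Appendix A]{CHN21}; we give a short counting proof. Lemmas \ref{lem:K} and \ref{lem:moments}, and the ideas of their proofs, are from \cite{CHN23}; see also \cite{Chr}. The integral formula for $\nb$ is obtained as in \cite{BL,BLN,OY}. Approximating a conjugated annihilation operator up to a remainder controlled by the number operator is a familiar device, used for pair operators in \cite{BNPSS20}. Contractions were used to organize the momentum distribution in \cite{Lill}. Our contribution is the approximation \eqref{ansatz} below for a single fermion operator, together with the uniform treatment of its remainder in Section \ref{sec:errors}.
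\end{remark}

\noindent\textbf{Strategy of proof.} We conjugate $c_\xi$ rather than $c_\xi^*c_\xi$, and show that
\begin{equation}\label{ansatz}
e^{\cK}c_\xi e^{-\cK}\approx c_\xi+\sum c^*\big(\sinh(K)\,b^*+(\cosh(K)-1)\,b\big)
\end{equation}
in a sense made precise below. Applied to $\FS$, the right side is an explicit vector with three excitations. Its squared norm has a direct and an exchange term, which give $\nb$ and $\nex$ (Section \ref{sec:leading}). Every remainder is linear in coefficients of size $(k_F^{-1}m(\xi))^{1/2}$, so the weight $m(\xi)$ is present from the start and no bootstrap is needed. The remainders gain a further factor $k_F^{-1/2}$. For all but one of them the reason is the same: a contraction that splits a particle-hole pair of $\cK$ is small by momentum conservation (Section \ref{sec:errors}).

\section{Preliminaries}\label{sec:prelim}

\subsection{A lattice estimate}

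\begin{lemma}\label{lem:lattice}
For each $k\in\Z^3_*$, we have $\sum_{p\in L_k}\lambda_{k,p}^{-1}\leq Ck_F$.
\end{lemma}
\begin{proof}
Note that $|\lambda_{k,p}-|k|^2/2|=|k\cdot(p-k)|\leq|k|k_F$. If $|k|\geq4k_F$, then $\lambda_{k,p}\geq4k_F^2$, and the claim follows from $|L_k|\leq Ck_F^3$. Otherwise $2\lambda_{k,p}\leq t_*:=6|k|k_F$. Since $\lambda^{-1}=2\int_\lambda^{2\lambda}t^{-2}dt$,
\begin{equation}\label{layer}
\sum_{p\in L_k}\lambda_{k,p}^{-1}\leq2\int_{1/2}^{t_*}\frac{\nu(t)}{t^2}\,dt,\qquad \nu(t):=\#\{p\in L_k\mid\lambda_{k,p}\leq t\}.
\end{equation}

Call $p\cdot k/|k|$ the height of $p$. Let $r(p)$ be either $|p|$ or the distance from $p$ to the axis $\R k$. The number of lattice points with height in an interval of length $\ell$ and with $a\leq r^2\leq b$ is at most
\begin{equation}\label{count}
\pi(\ell+2)\big(b-a+4\sqrt b+2\big).
\end{equation}
Indeed, the unit cubes centered at these points lie in a slab of thickness $\ell+2$ and in the region $(\sqrt{a_+}-1)_+\leq r\leq\sqrt b+1$. The sections of this region at fixed height have area at most $\pi(b-a+4\sqrt b+2)$.

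The points counted by $\nu(t)$ have height in $[|k|/2,|k|/2+t/|k|]$ and satisfy $k_F^2\leq|p|^2\leq k_F^2+2t$. So \eqref{count} gives, for $t\geq1/2$,
\begin{equation}\label{nu1}
\nu(t)\leq C(1+t/|k|)(k_F+t).
\end{equation}
Their squared distance to the axis lies between $k_F^2-(|k|/2+t/|k|)^2$ and $k_F^2$. By convexity of the ball, no two points of $L_k$ differ by an element of $\Z k$. We may therefore translate them injectively along $\Z k$ to heights in $[0,|k|)$, and \eqref{count} gives
\begin{equation}\label{nu2}
\nu(t)\leq C\big(t^2/|k|+|k|^3+|k|k_F\big).
\end{equation}

If $|k|^2>k_F$, then \eqref{nu1} bounds \eqref{layer} by $C(k_F+k_F^{1/2}\log(2t_*))\leq Ck_F$. If $|k|^2\leq k_F$, then $\nu(t)\leq Ck_F$ for $t\leq|k|$ by \eqref{nu1}, and $\nu(t)\leq C(t^2/|k|+|k|k_F)$ for $t\geq|k|$ by \eqref{nu2}. Again \eqref{layer} is at most $Ck_F$.
\end{proof}

\subsection{Matrix elements of $K_k$}
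Let $W_k$ be the matrix on $\ell^2(L_k)$ with entries $g_k/(\lambda_{k,p}+\lambda_{k,q})$. We write $\preceq$ for entrywise inequality of matrices.

\begin{lemma}\label{lem:K}
For each $k\in\Z^3_*$,
\begin{equation}\label{chain}
(1+C\hat V_k)^{-1}W_k\preceq-K_k\preceq\sinh(-K_k)\preceq W_k .
\end{equation}
Moreover, $0\preceq\sinh(-tK_k)\preceq W_k$ for $0\leq t\leq1$, $\|K_k\|_{\rm HS}\leq\|W_k\|_{\rm HS}\leq C\hat V_k$, and
\begin{equation}\label{sinh2}
\langle e_p,\sinh^2(K_k)e_p\rangle=\frac{g_k}{\pi}\int_0^\infty\frac{(s^2-\lambda_{k,p}^2)(s^2+\lambda_{k,p}^2)^{-2}}{1+Q_k(s)}\,ds .
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $k$. Let $u=h^{1/2}v$ and $E=(h^2+2|u\rangle\langle u|)^{1/2}\geq h$, so that $M:=e^{-2K}=h^{-1/2}Eh^{-1/2}\geq1$. With $u_s=(h^2+s^2)^{-1}u$, the Sherman--Morrison formula reads
\[
\frac1{h^2+s^2}-\frac1{E^2+s^2}=\frac{2|u_s\rangle\langle u_s|}{1+Q(s)}.
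\]
Integrating over $s>0$ against $\frac2\pi s^2\,ds$ gives $E-h$, and against $\frac2\pi\,ds$ gives $h^{-1}-E^{-1}$. Hence
\begin{align*}
\tfrac12(M-1)_{pq}&=\frac{2g}\pi\int_0^\infty\frac{s^2}{(s^2+\lambda_p^2)(s^2+\lambda_q^2)}\,\frac{ds}{1+Q(s)},\\
\tfrac12(1-M^{-1})_{pq}&=\frac{2g}\pi\int_0^\infty\frac{\lambda_p\lambda_q}{(s^2+\lambda_p^2)(s^2+\lambda_q^2)}\,\frac{ds}{1+Q(s)}.
\end{align*}
Since $4\sinh^2K=(M-1)-(1-M^{-1})$, this proves \eqref{sinh2}.

If $Q$ is replaced by $0$, both right sides equal $W_{pq}$. Also $0\leq Q(s)\leq Q(0)\leq C\hat V_k$ by Lemma \ref{lem:lattice}. Thus both matrices lie entrywise between $(1+C\hat V_k)^{-1}W$ and $W$. The series $-2K=\sum_{j\geq1}(1-M^{-1})^j/j$ now shows that $-K\succeq\frac12(1-M^{-1})\succeq0$. Comparing power series in $-K$, we get
\[
-K\preceq\sinh(-K)\preceq\tfrac12(e^{-2K}-1)\preceq W,\qquad 0\preceq\sinh(-tK)\preceq\sinh(-K).
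\]
Finally, $W_{pq}\leq g(\lambda_p\lambda_q)^{-1/2}$ gives $\|W\|_{\rm HS}\leq g\sum_p\lambda_p^{-1}\leq C\hat V_k$.
\end{proof}

\subsection{Monomials and the number of excitations}
The operators $c_p$ satisfy the canonical anticommutation relations (CAR) and annihilate $\FS$. Let $\cN=\sum_pc_p^*c_p$. A \textit{monomial} of degree $d$ with kernel $\omega\in\ell^2((\Z^3)^d)$ is an operator
\[
G=\sum_{z_1,\dots,z_d}\omega(z_1,\dots,z_d)\,c^*_{z_1}\cdots c^*_{z_j}c_{z_{j+1}}\cdots c_{z_d}.
\]
By Cauchy--Schwarz, $|\langle\Phi',G\Phi\rangle|\leq\|\omega\|\,\|\cN^{j/2}\Phi'\|\,\|\cN^{(d-j)/2}\Phi\|$. Since $G$ shifts $\cN$ by $2j-d$, it follows that
\begin{equation}\label{HS}
\|G\Phi\|\leq C_d\|\omega\|\,\|(\cN+1)^{d/2}\Phi\|.
\end{equation}
On $\cH_n$ we have $\cN\leq n+N$. So monomials are bounded on each $\cH_n$ and depend continuously on their kernels, and no domain questions arise. In particular, $b_{k,p}=c_{p-k}c_p$, so by Lemma \ref{lem:K} the operator $\cA$ is a quartic monomial whose kernel has norm at most $C_V$.

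We use Wick's theorem in the following form. A product $GG'$ of monomials is a sum of monomials, one for each way of \textit{contracting} $r\geq0$ annihilation operators of $G$ with $r$ creation operators of $G'$. The kernel of such a term is, up to the sign of the reordering, $\omega\otimes\omega'$ with the contracted variables identified and summed over. The term $r=0$ cancels in $[G,G']$ if one of the degrees is even, and in $\{G,G'\}$ if both are odd.

\begin{lemma}\label{lem:moments}
For $0\leq t\leq1$, we have $\|(\cN+1)^{5/2}e^{-t\cK}\FS\|\leq C_V$.
\end{lemma}
\begin{proof}
The CAR give $\|\sum_z\omega(z)c_z\|=\|\omega\|$. So a monomial $G$ of degree at most two in annihilation operators, with kernel $\omega$, satisfies $\|G\Phi\|\leq\|\omega\|\,\|(\cN+1)^{1/2}\Phi\|$. For degree two, this follows from $\|G\Phi\|\leq\sum_z\|\omega(\cdot,z)\|\,\|c_z\Phi\|$.

Let $D$ be a cubic monomial in annihilation operators with kernel $\omega$. By Wick's theorem, $\{D,D^*\}$ is a sum of a fixed number of terms $\pm\sum_{\mathbf z\in(\Z^3)^r}(G'_{\mathbf z})^*G_{\mathbf z}$ with $1\leq r\leq3$. Here $G_{\mathbf z}$ and $G'_{\mathbf z}$ are monomials of degree $3-r$ in annihilation operators, whose kernels arise from $\omega$ by freezing $r$ variables at $\mathbf z$. The previous bound and Cauchy--Schwarz in $\mathbf z$ yield
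\[
DD^*\leq\{D,D^*\}\leq C\|\omega\|^2(\cN+1).
\]
Writing $\cA=\sum_zD_zc_z$ with cubic $D_z$, we obtain
\begin{equation}\label{Abound}
|\langle\Phi',\cA\Phi\rangle|\leq\sum_z\|D_z^*\Phi'\|\,\|c_z\Phi\|\leq C_V\|(\cN+1)^{1/2}\Phi'\|\,\|\cN^{1/2}\Phi\|.
\end{equation}

Let $\Phi_{t,j}$ be the component of $e^{-t\cK}\FS$ with $\cN=j$, and put $F(t)=\sum_j(j+1)^5\|\Phi_{t,j}\|^2$. By \eqref{Abound},
\[
F'(t)=2\sum_j\big((j+5)^5-(j+1)^5\big)\operatorname{Re}\langle\Phi_{t,j},\cA\Phi_{t,j+4}\rangle\leq C_VF(t).
\]
Since $F(0)=1$, Gr\"onwall's lemma completes the proof.
\end{proof}

\section{Bosonization and exchange contributions}\label{sec:leading}

Fix $\xi\in\Z^3$. To treat particles and holes together, let $\Gamma$ be whichever of $B_F$, $B_F^c$ contains $\xi$. From now on $x,x'$ range over $\Gamma$ and $y,y'$ over $\Gamma^c=\Z^3\setminus\Gamma$. The letters $\alpha=(x,y)$ and $\beta=(x',y')$ denote \textit{pairs}.

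A pair consists of one point $p\in B_F^c$ and one point $p-k\in B_F$. We give it the label $(k,p)$, which identifies $\ell^2(\Gamma\times\Gamma^c)$ with $\bigoplus_k\ell^2(L_k)$. Put $\lambda_\alpha=\lambda_{k,p}$ and $b_\alpha=c_yc_x$. Then $k=\pm(x-y)$ and $b_\alpha=\pm b_{k,p}$, with a sign depending only on $\Gamma$.

Let $K=\bigoplus_kK_k$, and let $I$ be the reflection $\alpha\mapsto-\alpha$, which commutes with $K$. Then $T:=KI$ is bounded and symmetric, $\sinh(tT)=\sinh(tK)I$, and
\begin{equation}\label{AT}
\cA=\frac12\sum_{\alpha,\beta}T_{\alpha\beta}\,b_\alpha b_\beta,\qquad |T_{\alpha\beta}|\leq W_{\alpha\beta}:=\frac{g_{x-y}}{\lambda_\alpha+\lambda_\beta}\,\delta_{x+x',y+y'}.
\end{equation}
The small parameter of the proof is $\varepsilon\geq0$, defined by
\begin{equation}\label{eps}
\varepsilon^2:=\sum_\alpha\frac{g_{x-y}^2}{\lambda_\alpha^2}=\sum_{k\in\Z^3_*}g_k^2\sum_{p\in L_k}\lambda_{k,p}^{-2}\leq C_Vk_F^{-1}.
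\end{equation}
The inequality follows from \eqref{gap} and Lemma \ref{lem:lattice}.

For a real square-summable function $\varphi(y,\beta)$, define the cubic monomials
\[
X(\varphi)=\sum_{y,\beta}\varphi(y,\beta)\,c_y^*b_\beta^*,\qquad Y(\varphi)=\sum_{y,\beta}\varphi(y,\beta)\,c_y^*b_\beta .
\]
Three symmetric operators act on such functions: $T$, acting on the variable $\beta$; the multiplication $\sV$ by $\hat V_{\xi-y}$; and the unitary swap
\[
(\tau\varphi)\big(y,(x',y')\big)=\varphi\big(y',(x',y)\big).
\]
By the CAR,
\begin{equation}\label{Xnorm}
X(\tau\varphi)=-X(\varphi),\qquad \|X(\varphi)\FS\|^2=\|\varphi\|^2-\langle\varphi,\tau\varphi\rangle .
\end{equation}

Let $w$, $\theta$, $\sigma_t$ and $\gamma_t$ be the functions of $(y,\beta)$ given by the $((\xi,y),\beta)$ entries of $W$, $T$, $\sinh(tT)$ and $\cosh(tT)-1$, respectively. For $0\leq t\leq1$, Lemma \ref{lem:K} and the inequality $(\cosh s-1)^2\leq\sinh^2s$ give
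\begin{equation}\label{major}
|\theta|,\,|\sigma_t|\leq w,\qquad |\sigma_1+w|\leq C\,\sV w,\qquad \|\gamma_t\|\leq\|\sigma_t\|\leq\|w\|,
\end{equation}
where the first two statements hold pointwise. All our estimates reduce to the following bounds on $w$.

\begin{lemma}\label{lem:w}
We have
\[
\|w\|^2\leq C_Vk_F^{-1}m(\xi),\qquad \|w\|\leq\varepsilon,\qquad \|\sV\tau w\|\leq C_Vk_F^{-1}m(\xi).
\]
\end{lemma}
\begin{proof}
By \eqref{gap}, $\lambda_{(\xi,y)}^{-1}\leq2m(\xi)$ for all $y$. Hence $w(y,\beta)^2\leq2m(\xi)g_{\xi-y}^2\lambda_\beta^{-1}$. For fixed $y$, the contributing $\beta$ run over a single lune, so Lemma \ref{lem:lattice} gives the first bound.

For fixed $\beta$, at most one $y$ contributes, and then $w(y,\beta)\leq g_{x'-y'}/\lambda_\beta$. This gives the second bound.

Finally, $(\tau w)(y,\beta)\leq2m(\xi)g_{\xi-y'}$, and this function vanishes unless $x'=y+y'-\xi$. Thus
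\[
\|\sV\tau w\|^2\leq4m(\xi)^2\sum_{y,y'}\hat V_{\xi-y}^2\,g_{\xi-y'}^2\leq C_Vk_F^{-2}m(\xi)^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:leading}
We have $\nb(\xi)=\|\sigma_1\|^2$ and $\nex(\xi)=-\langle w,\tau w\rangle$. Moreover,
\[
\Big|\,\|X(\sigma_1)\FS\|^2-\nb(\xi)-\nex(\xi)\Big|\leq C\|w\|\,\|\sV\tau w\|.
\]
\end{prop}
\begin{proof}
The summands in \eqref{nb} and \eqref{nex} are invariant under $(k,\zeta,p)\mapsto(-k,-\zeta,-p)$. So each sum is twice its part with $\zeta\in\{\xi,k+\xi\}$. The $(k,\zeta)$ in this part with $\zeta\in L_k$ are exactly the labels of the pairs $(\xi,y)$. Since $\sinh^2T=\sinh^2K$, we have
\[
\|\sigma_1\|^2=\sum_{(k,\zeta)}\langle e_\zeta,\sinh^2(K_k)e_\zeta\rangle,
\]
the sum being over these labels. By \eqref{sinh2} and $g_k/\pi=k_F^{-1}\hat V_k/(16\pi^4)$, this is $\nb(\xi)$.

Next, $w(y,\beta)$ vanishes unless $\beta$ has a label $(-k,-p)$ with $p\in L_k$. In that case $\xi-y'=p+\zeta-k$. Indeed, $(\xi,y')=(\zeta,k-p)$ if $\Gamma=B_F^c$, and $(\xi,y')=(\zeta-k,-p)$ if $\Gamma=B_F$. By \eqref{gap}, the denominator $\lambda_{(\xi,y)}+\lambda_\beta$ is unchanged when $y$ and $y'$ are swapped. Therefore
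\[
\langle w,\tau w\rangle=\sum_{(k,\zeta)}\sum_{p\in L_k}\frac{g_k\,g_{p+\zeta-k}}{(\lambda_{k,\zeta}+\lambda_{k,p})^2}=-\nex(\xi).
\]

By \eqref{Xnorm} and \eqref{major}, the quantity to be estimated equals
\[
|\langle\sigma_1,\tau\sigma_1\rangle-\langle w,\tau w\rangle|=|\langle\sigma_1+w,\tau(\sigma_1-w)\rangle|\leq C\langle\sV w,\tau w\rangle\leq C\|w\|\,\|\sV\tau w\|.\qedhere
\]
\end{proof}

\section{Analysis of the error}\label{sec:errors}

\subsection{Contractions that split a pair}
The kernel $T_{\alpha\beta}$ has four variables $x,y,x',y'$. For a set $J$ of these variables, let $T^J$ be the same kernel regarded as a matrix with columns indexed by the variables in $J$ and rows by the others. We say that $J$ \textit{splits a pair} if it contains exactly one of $x,y$ or exactly one of $x',y'$.

\begin{lemma}\label{lem:split}
If $J$ splits a pair, then the operator norm of $T^J$ is at most $\varepsilon$.
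\end{lemma}
\begin{proof}
Since $T$ is symmetric, we may assume that $J$ contains exactly one of $x',y'$. On the support of $T$ we have $x-y+x'-y'=0$. Let $P$ be the part of this signed sum that involves the variables in $J$. Its value is determined both by the column and by the row. Hence $T^J$ is a direct sum of blocks indexed by $P\in\Z^3$.

Within one block, $\alpha$ determines $\beta$: the value of $P$ fixes the variable of $\beta$ that lies in $J$, and the relation $x+x'=y+y'$ fixes the other. So the squared Hilbert--Schmidt norm of each block is at most $\sum_\alpha\sup_\beta W_{\alpha\beta}^2\leq\varepsilon^2$.
\end{proof}

\begin{lemma}\label{lem:comm}
We have $[\cK,c_\xi]=X(\theta)$ and
\[
[\cK,X(\varphi)]=Y(T\varphi)-Y(T\tau\varphi)+\cR_X(\varphi),\qquad[\cK,Y(\varphi)]=X(T\varphi)+\cR_Y(\varphi),
\]
where both remainders satisfy $\|\cR(\varphi)\Phi\|\leq C\varepsilon\|\varphi\|\,\|(\cN+1)^{5/2}\Phi\|$.
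\end{lemma}
\begin{proof}
The first identity follows from $[\cK,c_\xi]=[c_\xi,\cA^*]$, $[c_\xi,b_\alpha^*]=\delta_{\xi,x}c_y^*$ and \eqref{AT}.

By Wick's theorem, each of the other two commutators is a sum of a fixed number of monomials of degree at most five. In each monomial, a set $J$ of one, two or three variables of $T$ is contracted with variables of $\varphi$. Its kernel is obtained by applying $\pm\frac12T^J$ to those variables of $\varphi$, and so has norm at most $\|T^J\|\,\|\varphi\|$. We collect in $\cR_X$ and $\cR_Y$ all terms for which $J$ splits a pair. Lemma \ref{lem:split} and \eqref{HS} give the stated bound.

In the remaining terms $J$ is exactly one pair. The two choices of this pair contribute equally and cancel the factor $\frac12$ in \eqref{AT}. Note that a variable in $\Gamma$ can only be contracted with a variable in $\Gamma$, and likewise for $\Gamma^c$.

In $[\cK,X(\varphi)]=[\cA,X(\varphi)]$, there are thus two ways to contract a pair of $\cA$ with $c_y^*c_{x'}^*c_{y'}^*$. Contracting it with $c_{x'}^*c_{y'}^*=b_\beta^*$ gives $Y(T\varphi)$. Contracting it with $c_{x'}^*$ and $c_y^*$ gives $-Y(T\tau\varphi)$, because $X(\varphi)=-X(\tau\varphi)$.

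In $[\cK,Y(\varphi)]=[\cA,Y(\varphi)]+[Y(\varphi),\cA^*]$, the first commutator has no such term, as $Y(\varphi)$ contains only one creation operator. In the second, a pair of $\cA^*$ is contracted with $b_\beta$, which gives $X(T\varphi)$.
\end{proof}

\subsection{Norm approximation}

\begin{prop}\label{prop:norm}
We have
\[
\big\|e^{\cK}c_\xi\Psi_N-X(\sigma_1)\FS\big\|\leq C_V\big(\varepsilon\|w\|+\|\sV\tau w\|\big).
\]
\end{prop}
\begin{proof}
Let $Z_t=c_\xi+X(\sigma_t)+Y(\gamma_t)$. Then $Z_0=c_\xi$ and $Z_1\FS=X(\sigma_1)\FS$. Since $\dot\sigma_t=\theta+T\gamma_t$ and $\dot\gamma_t=T\sigma_t$, Lemma \ref{lem:comm} gives
\[
[\cK,Z_t]-\dot Z_t=\cR_X(\sigma_t)+\cR_Y(\gamma_t)-Y(T\tau\sigma_t).
\]
Differentiating $e^{(1-t)\cK}Z_te^{-(1-t)\cK}$ in $t$, we find
\[
e^{\cK}c_\xi\Psi_N-X(\sigma_1)\FS=\int_0^1e^{(1-t)\cK}\big([\cK,Z_t]-\dot Z_t\big)e^{-(1-t)\cK}\FS\,dt .
\]
By Lemmas \ref{lem:moments} and \ref{lem:comm}, \eqref{HS} and \eqref{major}, the integrand has norm at most
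\[
C_V\big(\varepsilon\|w\|+\|T\tau\sigma_t\|\big).
\]
For fixed $y$, the function $(\tau\sigma_t)(y,\cdot)$ is supported on the pairs with $x'-y'=y-\xi$. These form one lune $L_k$ with $k=\pm(\xi-y)$, on which $T$ has norm $\|K_k\|\leq C\hat V_{\xi-y}$. Hence $\|T\tau\sigma_t\|\leq C\|\sV\tau\sigma_t\|\leq C\|\sV\tau w\|$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:conclusion}

\begin{proof}[Proof of \eqref{main1} and \eqref{main2}]
By Proposition \ref{prop:leading} and Lemma \ref{lem:w},
\begin{equation}\label{final1}
|\nb(\xi)|+|\nex(\xi)|\leq2\|w\|^2\leq C_Vk_F^{-1}m(\xi).
\end{equation}
Put $\eta=\varepsilon\|w\|+\|\sV\tau w\|$, and note that $\eta\leq C_V\|w\|$. We have $n(\xi)=\|e^{\cK}c_\xi\Psi_N\|^2$, and $\|X(\sigma_1)\FS\|\leq\sqrt2\|w\|$ by \eqref{Xnorm}. So Proposition \ref{prop:norm} yields
\[
\big|n(\xi)-\|X(\sigma_1)\FS\|^2\big|\leq C_V\eta(\|w\|+\eta)\leq C_V\eta\|w\|.
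\]
Together with Proposition \ref{prop:leading} and Lemma \ref{lem:w}, this gives
\begin{equation}\label{final2}
|\cE(\xi)|\leq C_V\big(\varepsilon\|w\|^2+\|w\|\,\|\sV\tau w\|\big)\leq C_V\,\varepsilon\,k_F^{-1}m(\xi).
\end{equation}
In particular, $|\nb(\xi)|$, $|\nex(\xi)|$ and $|\cE(\xi)|$ are all at most $C_V\|w\|^2$. The sum of $\|w\|^2$ over $\xi\in\Z^3$ is $2\sum_k\|W_k\|_{\rm HS}^2\leq C_V$, so the three series converge absolutely for bounded $f$. Summing \eqref{final1} and \eqref{final2} against $|f|$ and using \eqref{eps} proves \eqref{main1} and \eqref{main2}.
\end{proof}

\begin{proof}[Proof of \eqref{main3}]
We use the following known bound, see \cite[Section 2.3]{BR}: for every $\delta>0$ and $R\geq1$, the intersection of the sphere $|p|=R$ in $\R^3$ with any plane contains at most $C_\delta R^\delta$ points of $\Z^3$.

Let $|k|\leq4k_F$. Then $2\lambda_{k,p}$ is an integer $j$ with $1\leq j\leq24k_F^2$. The points $p\in L_k$ with a given $j$ lie in one plane, and $|p|^2$ is one of the $j$ integers in $(k_F^2,k_F^2+j]$. Since $|p|\leq5k_F$, there are at most $C_\delta jk_F^\delta$ such points. Therefore
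\[
\sum_{p\in L_k}\lambda_{k,p}^{-2}\leq C_\delta k_F^\delta\sum_{j\leq24k_F^2}j^{-1}\leq C_\delta k_F^{2\delta}.
\]
For $|k|>4k_F$ the sum is at most $C$, because $\lambda_{k,p}\geq4k_F^2$ and $|L_k|\leq Ck_F^3$. Hence $\varepsilon\leq C_{\delta,V}k_F^{-1+\delta}$, and \eqref{main3} follows from \eqref{final2}.
\end{proof}

\appendix

\section{Comparison with the prefactor in \cite{OY}}\label{app}

We check that the prefactor in \eqref{nb} cannot be replaced by $1/(8\pi^4)$. Let $k=(1,0,0)$, let $\hat V_{\pm k}=1$, and let all other coefficients vanish. Put $j=\lfloor k_F\rfloor$ and $\zeta=(j+1,0,0)\in L_k$. By \eqref{gap},
\[
m(\zeta)^{-1}+m(\zeta-k)^{-1}=2j+1,
\]
so one of the points $\xi\in\{\zeta,\zeta-k\}$ has $m(\xi)\leq Ck_F^{-1}$.

The lune $L_k$ has a point on every lattice line parallel to $k$ that meets $B_F$. Hence $|L_k|\geq C^{-1}k_F^2$. Moreover, $\lambda_{k,q}\leq k_F+\frac12$ on $L_k$. By Proposition \ref{prop:leading} and the lower bound in \eqref{chain},
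\[
\nb(\xi)\geq\sum_{q\in L_k}\langle e_\zeta,\sinh(K_k)e_q\rangle^2\geq C^{-1}k_F^{-2}.
\]
Take $f=\chi_{\{\xi,-\xi\}}$. With the prefactor $1/(8\pi^4)$, the error term would be $\cE(f)-3\nb(f)$. By \eqref{main2}, its modulus is at least $C^{-1}k_F^{-2}$ for all large $k_F$. This is incompatible with the bound $C_\delta k_F^{-3/2+\delta}m(\xi)\leq C_\delta k_F^{-5/2+\delta}$ when $\delta<1/2$.

\end{document}
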